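\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\title[Matrix Sobolev and Onofri inequalities]{Sharp Sobolev and Onofri inequalities for matrix-valued functions on spheres}
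\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend sharp Sobolev inequalities on $S^d$ to positive definite matrix-valued functions, with the scalar constant for every matrix size. The logarithmic member of the family is a recent theorem of Gao and Zhao. On $S^1$ and $S^2$ we reach the endpoint, which on $S^2$ is the matrix Onofri inequality
\[
 \log\det\E g-\E\log\det g\le\frac14\,\E\sum_i\tr(g^{-1}\partial_ig)^2 .
\]
For $d\ge3$ we obtain all Sobolev exponents up to $(2d^2+1)/(d-1)^2$. In this range the result holds, in a stronger nonlinear form, on every closed weighted manifold satisfying a positive curvature-dimension condition. The proofs use a fourth-order estimate for power entropies that are not jointly convex, and a polarization for matrices.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\E$ denote integration against the normalized measure $\mu$ on the unit sphere $S^d$. The sharp Sobolev inequalities of Beckner~\cite{Beckner} and Bidaut-V\'eron--V\'eron~\cite{BV} read
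\begin{equation}\label{eq:scalar}
 \frac d{p-2}\bigl(\|u\|_p^2-\|u\|_2^2\bigr)\le\|\nabla u\|_2^2,
 \qquad 1\le p<\infty,\quad p\ne2,\quad (d-2)p\le2d .
\end{equation}
The limit $p\to2$ is the logarithmic Sobolev inequality. On $S^2$ the limit $p\to\infty$ is Onofri's inequality~\cite{Onofri}.

To state a matrix version, let $M_n^{++}$ be the cone of positive definite complex $n\times n$ matrices. Put
\[
 \varphi_q(t)=\frac{t^q}{q(q-1)}\quad(q\ne0,1),\qquad
 \varphi_1(t)=t\log t,\qquad \varphi_0(t)=-\log t,
\]
and $\Phi_q(A)=\tr\varphi_q(A)$. For a smooth function $g$ with values in $M_n^{++}$, define the entropy and the Fisher information
\[
 \Ent_q(g)=\E\,\Phi_q(g)-\Phi_q(\E g),\qquad
 \I_q(g)=\E\sum_i\tr\bigl(\partial_ig\;\partial_i\varphi_q'(g)\bigr),
\]
where $\partial_i$ differentiates along a local orthonormal frame. For $n=1$, $g=u^p$ and $q=2/p$, inequality~\eqref{eq:scalar} becomes
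\begin{equation}\label{eq:main}
 \Ent_q(g)\le\frac1{2d}\,\I_q(g).
\end{equation}
Gao and Zhao~\cite[Theorem~1]{GZ} proved~\eqref{eq:main} for all $n$ when $q=1$ and $d\ge2$. We treat other exponents, including the Sobolev range $q<1$. Write
\[
 q_N=\frac{2(N-1)^2}{2N^2+1}.
\]

\begin{theorem}\label{thm:main}
Inequality~\eqref{eq:main} holds for every $n\ge1$ and every smooth $g:S^d\to M_n^{++}$ in the following cases:
\begin{enumerate}
\item[(a)] $d\in\{1,2\}$ and $0\le q\le2$;
\item[(b)] $d\ge3$ and $q_d\le q\le2$.
\end{enumerate}
The constant $1/(2d)$ is optimal. For every $q<0$ and every $d\ge1$, the inequality fails for $n=2$.
\end{theorem}

Thus the lower endpoint in (a) is exact. The case $d=2$, $q=0$ is the matrix Onofri inequality in the abstract, and it implies every other case on $S^2$. On the circle the scalar inequality holds at $q=-1$~\cite{EHL}, so a sharp scalar inequality in this family need not extend to matrices.

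Part (b) follows from a more general and stronger result. Let $M$ be a closed connected Riemannian manifold of dimension $d$, with a smooth probability measure $\mu=e^{-V}\mathrm{vol}$. For real $N\ge d$, the condition $\mathrm{CD}(\rho,N)$ is
\begin{equation}\label{eq:CD}
 \Ric+\Hess V-\frac{\mathrm dV\otimes\mathrm dV}{N-d}\ge\rho .
\end{equation}
If $N=d$, then $V$ is required to be constant and the last term on the left is omitted. Set
\begin{equation}\label{eq:constants}
 \kappa_q=\begin{cases}\dfrac{3-q}{2-q},&0<q\le1,\\[2mm] 2,&1\le q\le2,\end{cases}
 \qquad \beta=\frac{2N+1}{2(N+2)},\qquad
 \gamma=(2-q)^2\Bigl(\frac{N\kappa_q}{2(N+2)}-\beta^2\Bigr).
\end{equation}
For $N>1$ and $0<q<2$, one has $\gamma\ge0$ exactly when $q\ge q_N$.

\begin{theorem}\label{thm:CD}
Assume $\mathrm{CD}(\rho,N)$ with $\rho>0$ and $1<N<\infty$, and put $\lambda=\rho N/(N-1)$. Let $q_N\le q\le2$. For every $n\ge1$ and every smooth $g:M\to M_n^{++}$,
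\begin{equation}\label{eq:improved}
 \Ent_q(g)\le\frac m{2\gamma}\log\Bigl(1+\frac{\gamma\,\I_q(g)}{\lambda m}\Bigr)\le\frac1{2\lambda}\,\I_q(g),
 \qquad m=\max\{\E\tr g^q,\ \tr(\E g)^q\}.
\end{equation}
When $\gamma=0$, the middle expression means $\I_q(g)/(2\lambda)$.
\end{theorem}

On $S^d$ we have $\lambda=d$. For $q=1$ and $\E\tr g=1$, Theorem~\ref{thm:CD} gives
\[
 \E\tr g(\log g-\log\E g)\le\frac{2(d+2)^2}{4d-1}\log\Bigl(1+\frac{4d-1}{4d(d+2)^2}\,\I_1(g)\Bigr).
\]
This is strictly smaller than the bound $\I_1(g)/(2d)$ of~\cite{GZ} for every nonconstant $g$.

For $d\ge3$ our result falls short of the full scalar range. We neither prove nor disprove~\eqref{eq:main} for $1-2/d\le q<q_d$. In terms of $p$, we reach $19/4$ on $S^3$, where the critical exponent is $6$. Remark~\ref{rem:range} shows that $q_d$ is the exact limit of the heat flow argument, already for scalars.

The closest earlier work is~\cite{GZ}. Section~\ref{sec:bochner} adapts its weighted Bochner computation, and the first estimate in Lemma~\ref{lem:tensor} extends its tensor lemma. As reported there, Zhao settled $d=q=1$ using a matrix Wirtinger inequality; our argument on the circle follows the same strategy. Li, Junge and LaRacuente~\cite{LJL} proved the case $q=1$ under a lower Ricci bound, with $\rho$ in place of $\lambda$. Matrix entropies with $1\le q\le2$ and the associated inequalities were studied in~\cite{CT,CH,Li}. That theory rests on joint convexity of the Hessian of $\Phi_q$, which is false for $q<1$. For scalars, the threshold $q_N$ is due to Bakry and \'Emery~\cite{BE}, and nonlinear improvements such as~\eqref{eq:improved} appear in~\cite{DEKL}.

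Two new ingredients take us below $q=1$. First, the derivatives of $\Phi_q$ are averages of derivatives of $\Phi_1$ over a family of congruences. Lieb's convexity theorem then yields a fourth-order estimate with the scalar constant. Second, a matrix maximum and minimum contract the Hessian metric of $\Phi_0$, which makes polarization available on $S^2$.

Section~\ref{sec:tensor} contains the matrix estimates, and Section~\ref{sec:bochner} proves Theorem~\ref{thm:CD}. Section~\ref{sec:onofri} proves the Onofri inequalities and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:application} gives an application to matrix concentration.

\section{Entropy derivatives and tensor estimates}\label{sec:tensor}

All directions of differentiation are Hermitian matrices. For fixed $q$, consider the symmetric multilinear forms
\[
 h_A=D^2\Phi_q(A),\qquad T_A=D^3\Phi_q(A),\qquad Q_A=D^4\Phi_q(A).
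\]
If $A=\diag(a_1,\dots,a_n)$, $f=\varphi_q'$ and $k\ge2$, the standard divided difference formula is
\begin{equation}\label{eq:divided}
 D^k\Phi_q(A)[X,\dots,X]=(k-1)!\sum_{i_1,\dots,i_k} f[a_{i_1},\dots,a_{i_k}]\,X_{i_1i_2}X_{i_2i_3}\cdots X_{i_ki_1}.
\end{equation}
Since $f'(t)=t^{q-2}>0$, the form $h_A$ is an inner product. Write $\|X\|_A^2=h_A(X,X)$, and define a symmetric bilinear map $c_A$ by
\[
 h_A(c_A(X,Y),Z)=T_A(X,Y,Z).
\]

Let $\mathrm B$ be the Beta function. For $0<q<2$ and $b_q=1/\mathrm B(q,2-q)$, we have $t^{q-2}=b_q\int_0^\infty(t+s)^{-2}s^{q-1}\dd s$. Hence, for $k\ge2$,
\begin{equation}\label{eq:resolvent}
\begin{gathered}
 D^k\Phi_q(A)=b_q\int_0^\infty D^k\Phi_0(A+s)\,s^{q-1}\dd s,\\
 D^k\Phi_0(A)[X,\dots,X]=(-1)^k(k-1)!\,\tr(A^{-1}X)^k.
\end{gathered}
\end{equation}
Note that $b_1=1$.

Lieb's theorem~\cite[Theorem~3]{Lieb} states that $(A,Y)\mapsto D^2\Phi_1(A)[Y,Y]$ is jointly convex. Differentiating twice along $(A+\varepsilon X,Y+\varepsilon Z)$ gives
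\begin{equation}\label{eq:lieb}
 \tfrac12D^4\Phi_1(A)[X,X,Y,Y]+2D^3\Phi_1(A)[X,Y,Z]+D^2\Phi_1(A)[Z,Z]\ge0.
\end{equation}
The next identity transfers this inequality to $q<1$.

\begin{lemma}\label{lem:transfer}
Let $0<q<1$, $k\ge2$ and $A\in M_n^{++}$. For $t>0$ put $C_t=(I+tA)^{-1/2}$, and write $X^{(t)}=C_tXC_t$ for any matrix $X$. Then
\[
 \int_0^\infty D^k\Phi_1(A^{(t)})[X_1^{(t)},\dots,X_k^{(t)}]\,t^{-q}\dd t
 =\frac{\mathrm B(1-q,k-1)}{b_q}\,D^k\Phi_q(A)[X_1,\dots,X_k].
\]
\end{lemma}

\begin{proof}
Both sides are symmetric and multilinear, so we may take all $X_j$ equal to $X$. For $u>0$, set $s=u/(1+ut)\in(0,1/t)$. Then $\mathrm du=(1-st)^{-2}\dd s$ and
\[
 C_t(A^{(t)}+u)^{-1}C_t=\bigl(A+u(I+tA)\bigr)^{-1}=(1-st)(A+s)^{-1}.
\]
Formula~\eqref{eq:resolvent} for $\Phi_1$ therefore gives
\[
 D^k\Phi_1(A^{(t)})[X^{(t)},\dots,X^{(t)}]=\int_0^{1/t}(1-st)^{k-2}\,D^k\Phi_0(A+s)[X,\dots,X]\dd s.
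\]
Integrate against $t^{-q}\dd t$ and use
\[
 \int_0^{1/s}(1-st)^{k-2}t^{-q}\dd t=\mathrm B(1-q,k-1)\,s^{q-1}.
\]
Fubini's theorem applies because $D^k\Phi_0(A+s)=O((1+s)^{-k})$. Now~\eqref{eq:resolvent} proves the claim.
\end{proof}

\begin{proposition}\label{prop:fourth}
For $0<q\le2$, $A\in M_n^{++}$ and Hermitian $X,Y$,
\begin{equation}\label{eq:fourth}
 Q_A(X,X,Y,Y)\ge\kappa_q\|c_A(X,Y)\|_A^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $q=1$, take $Z=-c_A(X,Y)$ in~\eqref{eq:lieb}. For $1<q<2$, formula~\eqref{eq:resolvent} gives
\[
 D^k\Phi_q(A)=(q-1)b_q\int_0^\infty D^k\Phi_1(A+s)\,s^{q-2}\dd s .
\]
Thus~\eqref{eq:lieb} holds for $\Phi_q$, and the same choice of $Z$ works. For $q=2$ both sides vanish.

Let $0<q<1$ and $r=2-q$. The numbers $\mathrm B(1-q,k-1)$ for $k=2,3,4$ are in the ratio $1:\frac1r:\frac2{r(r+1)}$. Apply~\eqref{eq:lieb} to $A^{(t)},X^{(t)},Y^{(t)},Z^{(t)}$ and integrate against $t^{-q}\dd t$. By Lemma~\ref{lem:transfer},
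\[
 \frac{Q_A(X,X,Y,Y)}{r(r+1)}+\frac2r\,T_A(X,Y,Z)+h_A(Z,Z)\ge0 .
\]
The choice $Z=-c_A(X,Y)/r$ gives~\eqref{eq:fourth} with the constant $(r+1)/r=\kappa_q$.
\end{proof}

For $q\le1$ and $n=1$, equality holds in~\eqref{eq:fourth}. We next sum the estimate over a frame, allowing a real dimension parameter.

\begin{lemma}\label{lem:tensor}
Let $0<q\le2$, $\kappa=\kappa_q$, $N\ge d$ and $N>1$. For Hermitian $X_1,\dots,X_d$, put $c_{ij}=c_A(X_i,X_j)$ and
\[
 W=\sum_{i,j}Q_A(X_i,X_i,X_j,X_j),\quad S=\sum_{i,j}\|c_{ij}\|_A^2,\quad
 P=\Bigl\|\sum_ic_{ii}\Bigr\|_A^2,\quad U=\frac{NS-P}{N-1}.
\]
Then $W\ge\kappa U$ and $3W\ge\kappa(P+2S)$. If $\gamma_0:=\frac{N\kappa}{2(N+2)}-\beta^2\ge0$, then
\begin{equation}\label{eq:tensor}
 \frac N{2(N+2)}\,W-\beta^2U\ge\gamma_0P .
\end{equation}
\end{lemma}

\begin{proof}
Write $w_{ij}=Q_A(X_i,X_i,X_j,X_j)$. Proposition~\ref{prop:fourth}, applied to the pairs $(X_i,X_j)$ and $(X_i+X_j,X_i-X_j)$, gives
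\[
 \kappa\|c_{ij}\|_A^2\le w_{ij},\qquad \kappa\|c_{ii}-c_{jj}\|_A^2\le w_{ii}+w_{jj}-2w_{ij}.
\]
Summing the first inequality gives $\kappa S\le W$. Summing $d$ times the first and half the second over $i\ne j$ gives $\kappa(dS-P)\le(d-1)W$. Adding $N-d$ times the former to the latter proves $\kappa U\le W$.

Next take $X=Y=\sum_i\xi_iX_i$ in~\eqref{eq:fourth}, with independent standard Gaussians $\xi_i$. Averaging gives $3W\ge\kappa(P+2S)$.

If $U\ge P$, the left side of~\eqref{eq:tensor} is at least $\gamma_0U\ge\gamma_0P$. If $U<P$, use the second estimate and $S=P-\frac{N-1}N(P-U)$. The left side is then at least
\[
 \gamma_0P+(P-U)\Bigl(\beta^2-\frac{\kappa(N-1)}{3(N+2)}\Bigr).
\]
The last bracket is positive, since $\beta^2\ge(N-1)/(N+2)$ and $\kappa\le2$.
\end{proof}

\section{Bochner identity and Fisher dissipation}\label{sec:bochner}

We work under the hypotheses of Theorem~\ref{thm:CD}. Let $L=\operatorname{div}\nabla-\langle\nabla V,\nabla\,\cdot\,\rangle$ act entrywise, and put $g_t=e^{tL}g$. The values of $g_t$ stay in the convex hull of the range of $g$, and $g_t\to\E g$ uniformly.

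Subscripts $i,j,k$ denote covariant derivatives in a local orthonormal frame. The forms $h,T,Q,c$ and the norm $\|\cdot\|$ are evaluated at $g(x)$. The chain rule and integration by parts give
\[
 \I_q(g)=\E\sum_i\|g_i\|^2,\qquad \frac{\mathrm d}{\mathrm dt}\Ent_q(g_t)=-\I_q(g_t).
\]

\begin{proposition}\label{prop:dissipation}
Let $q_N\le q\le2$. For every smooth $g:M\to M_n^{++}$,
\[
 \mathcal J:=-\frac12\frac{\mathrm d}{\mathrm dt}\I_q(g_t)\Big|_{t=0}\ge\lambda\,\I_q(g)+\gamma\,\frac{\I_q(g)^2}{\E\tr g^q}.
\]
\end{proposition}

\begin{proof}
Let $W,S,P,U$ be the quantities of Lemma~\ref{lem:tensor} for $A=g$ and $X_i=g_i$, and write $c_*=\sum_ic_{ii}$. Set
\begin{gather*}
 \mathcal A=\E\|Lg\|^2,\qquad \mathcal B=\E\,h(Lg,c_*),\qquad \mathcal C=\E\sum_{i,j}h(g_{ij},c_{ij}),\\
 \mathcal D=\E\sum_ih((Lg)_i,g_i),\qquad
 \mathcal H=\E\sum_{i,j}\Bigl(\|g_{ij}\|^2+(\Ric_{ij}+V_{ij})\,h(g_i,g_j)\Bigr).
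\end{gather*}
Every one-form $\omega$ satisfies $\E\sum_i(\nabla_i\omega_i-V_i\omega_i)=0$. We apply this to the three one-forms with components
\[
 \sum_jT(g_i,g_j,g_j),\qquad h(Lg,g_i),\qquad \sum_jh(g_{ij},g_j).
\]
For the third we use the commutation formula
\[
 \sum_i(\nabla_ig_{ij}-V_ig_{ij})=(Lg)_j+\sum_k(\Ric_{jk}+V_{jk})g_k.
\]
The resulting identities are
\begin{equation}\label{eq:parts}
 \E W+\mathcal B+2\mathcal C=0,\qquad \mathcal A+\mathcal B+\mathcal D=0,\qquad \mathcal C+\mathcal D+\mathcal H=0.
\end{equation}
Differentiating $\I_q(g_t)$ gives $-2\mathcal J=\mathcal B+2\mathcal D$. Hence $\mathcal J=\mathcal A+\mathcal B/2$ and $\mathcal H=\mathcal A+\mathcal B-\mathcal C$.

Put $u=\sum_iV_ig_i$, so that $Lg=\sum_ig_{ii}-u$. The real matrix $(h(g_i,g_j))_{i,j}$ is positive semidefinite, so~\eqref{eq:CD} gives
\[
 \sum_{i,j}(\Ric_{ij}+V_{ij})\,h(g_i,g_j)\ge\rho\sum_i\|g_i\|^2+\frac{\|u\|^2}{N-d}.
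\]
Two applications of Cauchy--Schwarz give
\[
 \sum_{i,j}\|g_{ij}+\beta c_{ij}\|^2+\frac{\|u\|^2}{N-d}
 \ge\frac{\|Lg+u+\beta c_*\|^2}d+\frac{\|u\|^2}{N-d}
 \ge\frac{\|Lg+\beta c_*\|^2}N .
\]
When $N=d$, the terms containing $u$ are absent. Adding these inequalities and integrating,
\[
 \mathcal H+2\beta\mathcal C+\beta^2\E S\ge\rho\,\I_q(g)+\frac1N\bigl(\mathcal A+2\beta\mathcal B+\beta^2\E P\bigr).
\]
Substitute $\mathcal H=\mathcal A+\mathcal B-\mathcal C$ and $\mathcal C=-(\mathcal B+\E W)/2$. This gives
\[
 \frac{N-1}N\mathcal A+\Bigl(\frac32-\frac{N+2}N\beta\Bigr)\mathcal B
 \ge\rho\,\I_q(g)+\Bigl(\beta-\frac12\Bigr)\E W-\frac{N-1}N\beta^2\,\E U .
\]
By the choice of $\beta$, the left side equals $\frac{N-1}N\mathcal J$, and $\beta-\frac12=\frac{N-1}{2(N+2)}$. Therefore
\begin{equation}\label{eq:J}
 \mathcal J\ge\lambda\,\I_q(g)+\E\Bigl(\frac N{2(N+2)}W-\beta^2U\Bigr)\ge\lambda\,\I_q(g)+\gamma_0\,\E P,
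\end{equation}
where the last step is Lemma~\ref{lem:tensor}.

Finally, $h_A$ is homogeneous of degree $q-2$ in $A$. Hence $h(c_*,g)=(q-2)\sum_i\|g_i\|^2$. Since also $\|g\|^2=\tr g^q$, Cauchy--Schwarz gives $(2-q)^2\I_q(g)^2\le\E P\cdot\E\tr g^q$. As $\gamma=(2-q)^2\gamma_0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CD}]
The entropy decreases to $0$ along the flow, and
\[
 \E\tr g_t^q-\tr(\E g)^q=q(q-1)\Ent_q(g_t).
\]
Thus $\E\tr g_t^q\le m$ for all $t$. Let $\Theta(x)=\int_0^x(2\lambda+2\gamma y/m)^{-1}\dd y$. Proposition~\ref{prop:dissipation}, applied to $g_t$, shows that $\I_q(g_t)\to0$ and that
\[
 \frac{\mathrm d}{\mathrm dt}\Theta(\I_q(g_t))\le-\I_q(g_t)=\frac{\mathrm d}{\mathrm dt}\Ent_q(g_t).
\]
Integrating over $(0,\infty)$ gives $\Ent_q(g)\le\Theta(\I_q(g))$, which is~\eqref{eq:improved}.
\end{proof}

\begin{remark}\label{rem:range}
The estimate $\mathcal J\ge d\,\I_q$ is false on $S^d$ for $0<q<q_d$, as is known from the scalar theory~\cite{DEL}. Indeed, take $n=1$, $N=d$ and $g^{1-\beta(2-q)}=1+x_1/2$, reading the left side as $\log g$ if the exponent vanishes. Then $g_{ij}+\beta c_{ij}$ is a multiple of $\delta_{ij}$, while $U=P$ and $W=\kappa_qP$. So equality holds throughout~\eqref{eq:J}, and $\gamma_0<0$.
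\end{remark}

\section{Polarization and the Onofri inequalities}\label{sec:onofri}

In the first three subsections $q=0$. Thus $\|X\|_A^2=\tr(A^{-1}X)^2$, and both $\Ent_0$ and $\I_0$ are invariant under $g\mapsto CgC^*$ for constant invertible $C$.

In an eigenbasis of $g$, the entries of $\partial\log g$ are $(\partial g)_{ij}/\Lambda(a_i,a_j)$, where $\Lambda(a,b)=(a-b)/(\log a-\log b)$ is the logarithmic mean. Since $\sqrt{ab}\le\Lambda(a,b)\le(a+b)/2$, we have
\begin{equation}\label{eq:means}
 \|\partial\log g\|_{\HS}^2\le\|\partial g\|_g^2\le\tr\bigl(g^{-1}\partial g\;\partial\log g\bigr).
\end{equation}

\subsection{A two-point contraction}

For $A,B\in M_n^{++}$, define by functional calculus
\[
 A\vee B=B^{1/2}\max(B^{-1/2}AB^{-1/2},1)B^{1/2},\qquad
 A\wedge B=B^{1/2}\min(B^{-1/2}AB^{-1/2},1)B^{1/2}.
\]
Operations of this kind are familiar from the study of bounds in the Loewner order~\cite{Ando}. They satisfy
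\begin{equation}\label{eq:lattice}
\begin{gathered}
 A\vee B\succeq A,B,\qquad A\vee B+A\wedge B=A+B,\\
 \det(A\vee B)\det(A\wedge B)=\det A\det B.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:twopoint}
The map $\Pi(A,B)=(A\vee B,A\wedge B)$ is $1$-Lipschitz for the Riemannian metric $\|\dot A\|_A^2+\|\dot B\|_B^2$ on $M_n^{++}\times M_n^{++}$.
\end{lemma}

\begin{proof}
Functional calculus by a Lipschitz function is Lipschitz in the Hilbert--Schmidt norm, so $\Pi$ is locally Lipschitz. It therefore suffices to bound its differential almost everywhere.

Outside a closed null set, the eigenvalues $a_i$ of $B^{-1}A$ are simple and different from $1$. There we can write locally $B=CC^*$ and $A=C\diag(a_i)C^*$, with $C$ and $a_i$ smooth. The four matrices $A$, $B$, $A\vee B$, $A\wedge B$ then have the form $E=C\diag(e_i)C^*$, with
\[
 e_i=a_i,\qquad e_i=1,\qquad e_i=\max(a_i,1),\qquad e_i=\min(a_i,1),
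\]
respectively. Along a curve, put $K=C^{-1}\dot C$. Then
\[
 \|\dot E\|_E^2=\sum_i\Bigl(\frac{\dot e_i}{e_i}+2\operatorname{Re}K_{ii}\Bigr)^2
 +2\sum_{i\ne j}\Bigl(\frac{e_j}{e_i}|K_{ij}|^2+\operatorname{Re}(K_{ij}K_{ji})\Bigr).
\]
In passing from $(A,B)$ to $\Pi(A,B)$, the diagonal terms are permuted and the terms $K_{ij}K_{ji}$ are unchanged. The remaining terms do not increase, by the rearrangement inequality
\[
 \frac{\max(a_j,1)}{\max(a_i,1)}+\frac{\min(a_j,1)}{\min(a_i,1)}\le\frac{a_j}{a_i}+1 .\qedhere
\]
\end{proof}

\subsection{The two-sphere}

We first treat functions of one coordinate.

\begin{lemma}\label{lem:zonal}
Let $H\in W^{1,2}(S^2)$ be Hermitian-valued and depend only on $x_3$. If $\E e^H=I$, then
\[
 -\E\tr H\le\frac14\,\E\sum_i\|\partial_iH\|_{\HS}^2 .
\]
\end{lemma}

\begin{proof}
The variable $y=(1+x_3)/2$ is uniform on $(0,1)$. With $w=y(1-y)$, the energy on the right is $\int_0^1w\|H'\|_{\HS}^2\dd y$. Cauchy--Schwarz gives $\|H(y)\|_{\HS}=O(|\log w|^{1/2})$, so $G=e^H$ lies in every $L^p$ with $p<\infty$. Define
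\[
 Z(y)=\int_0^yG,\qquad Y=Z-yI,\qquad B=\frac{Z(I-Z)}w=I+\frac{w'Y-Y^2}w .
\]
On $(0,1)$ we have $0\prec Z\prec I$, and H\"older's inequality gives $Y=O(w^{3/4})$. This bound removes the boundary terms in the integrations by parts below.

Let $\psi$ be a primitive of $\log(t(1-t))$. It is continuous on $[0,1]$, and $(\tr\psi(Z))'=\tr G\log(Z(I-Z))$. Since $Z(0)=0$ and $Z(1)=I$,
\[
 \int_0^1\tr G\log B=n\int_0^1\log w-\int_0^1\tr G\,\log w
 =-\int_0^1\tr Y'\,\log w=\int_0^1\frac{w'\tr Y}w .
\]
Klein's inequality $\tr G(\log G-\log B)\ge\tr(G-B)$ now yields
\[
 \int_0^1\tr GH\ge\int_0^1\frac{w'\tr Y}w+\int_0^1\tr(I-B)=\int_0^1\frac{\tr Y^2}w .
\]
Because $Y'=G-I$, we conclude that
\[
 -\int_0^1\tr H=-\int_0^1\tr YH'-\int_0^1\tr GH
 \le\int_0^1\Bigl(-\tr YH'-\frac{\tr Y^2}w\Bigr)\le\frac14\int_0^1w\|H'\|_{\HS}^2 .\qedhere
\]
\end{proof}

The reduction to this case follows the compactness scheme of Baernstein and Taylor~\cite{BT}, with $\Pi$ replacing the scalar two-point rearrangement.

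\begin{proposition}\label{prop:onofri}
Every smooth $g:S^2\to M_n^{++}$ satisfies $\Ent_0(g)\le\frac14\I_0(g)$.
\end{proposition}

\begin{proof}
By congruence we may assume $\E g=I$. Let $\mathcal K$ be the set of Lipschitz maps $G:S^2\to M_n^{++}$ such that
\[
 \E G=I,\qquad \E\log\det G=\E\log\det g,\qquad \I_0(G)\le\I_0(g).
\]
Let $\tau$ be the reflection in a plane through the origin that misses the north pole. Let $\Omega_\tau$ be the open hemisphere bounded by this plane and containing the pole. Define $G^\tau$ by
\[
 \bigl(G^\tau(x),G^\tau(\tau x)\bigr)=\Pi\bigl(G(x),G(\tau x)\bigr),\qquad x\in\overline{\Omega_\tau}.
\]
As $\Pi(A,A)=(A,A)$, the two halves agree on the boundary, so $G^\tau$ is Lipschitz when $G$ is. Lemma~\ref{lem:twopoint} gives $\I_0(G^\tau)\le\I_0(G)$. Together with~\eqref{eq:lattice}, this shows that $G\mapsto G^\tau$ preserves $\mathcal K$.

The functional $J(G)=\E(x_3\tr G)$ is at most $n$ on $\mathcal K$. Choose a maximizing sequence $G_k$, and put $H_k=\log G_k$. By~\eqref{eq:means},
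\[
 \E\sum_i\|\partial_iH_k\|_{\HS}^2\le\I_0(g).
\]
Moreover $\E H_k\preceq\E(G_k-I)=0$, and $\tr\E H_k$ does not depend on $k$. Thus the means $\E H_k$ are bounded, and $H_k$ is bounded in $W^{1,2}$.

Pass to a subsequence converging to some $H$ weakly in $W^{1,2}$ and almost everywhere. Trudinger's inequality in dimension two bounds $\E\exp(2\|H_k\|_{\HS})$ uniformly in $k$. Hence $G_k\to G:=e^H$ in $L^1$. In particular,
\begin{equation}\label{eq:limit}
 \E e^H=I,\qquad -\E\tr H=\Ent_0(g),\qquad \E\sum_i\|\partial_iH\|_{\HS}^2\le\I_0(g).
\end{equation}

Fix $\tau$. We have $G_k^\tau\to G^\tau$ almost everywhere and $0\prec G_k^\tau\preceq G_k+G_k\circ\tau$, so the convergence also holds in $L^1$. Therefore $J(G^\tau)\le\sup_{\mathcal K}J=J(G)$. On the other hand,~\eqref{eq:lattice} gives
\[
 J(G^\tau)-J(G)=\int_{\Omega_\tau}\bigl(x_3-(\tau x)_3\bigr)\tr\bigl(G\vee(G\circ\tau)-G\bigr)\dd\mu .
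\]
The first factor is positive, and the matrix in the second is positive semidefinite. That matrix must vanish, so $G\succeq G\circ\tau$ almost everywhere on $\Omega_\tau$.

Now let the plane approach, from either side, a plane through the pole. Since $G\circ\tau$ depends continuously on $\tau$ in $L^1$, we obtain $G=G\circ\tau$ for every reflection fixing the pole. Thus $H$ depends only on $x_3$. Lemma~\ref{lem:zonal} and~\eqref{eq:limit} finish the proof.
\end{proof}

\subsection{The circle}

\begin{proposition}\label{prop:circle}
Every smooth $g:S^1\to M_n^{++}$ satisfies $\Ent_0(g)\le\frac12\I_0(g)$.
\end{proposition}

\begin{proof}
Put $K=g^{-1}g'$, so that $\I_0(g)=\E\tr K^2$. Along the heat flow, $g^{-1}\partial_tg=K'+K^2$ and
\[
 \partial_tK=(K'+K^2)'+[K,K'+K^2].
\]
Since $\E\tr K'K^2=0$, it follows that $\frac{\mathrm d}{\mathrm dt}\I_0=-2\,\E\tr(K')^2$. It suffices to prove
\begin{equation}\label{eq:wirtinger}
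 \E\tr K^2\le\E\tr(K')^2 ,
\end{equation}
for then $\I_0(g_t)\le e^{-2t}\I_0(g)$, and integration in $t$ gives the result.

Both sides of~\eqref{eq:wirtinger} are congruence invariant. The metric $\|\cdot\|_A$ is complete and nonpositively curved, so $g$ has a Riemannian center of mass~\cite{Karcher}. Moving this center to $I$, we may assume that $H=\log g$ has mean zero. The matrix
\[
 g^{1/2}K'g^{-1/2}=g^{-1/2}(g''-g'g^{-1}g')g^{-1/2}
\]
is Hermitian, and $H$ commutes with $g$. By~\eqref{eq:means} and Cauchy--Schwarz,
\[
 \E\tr K^2\le\E\tr KH'=-\E\tr K'H\le\bigl(\E\tr(K')^2\bigr)^{1/2}\bigl(\E\tr H^2\bigr)^{1/2}.
\]
The scalar Wirtinger inequality and~\eqref{eq:means} give $\E\tr H^2\le\E\tr(H')^2\le\E\tr K^2$. This proves~\eqref{eq:wirtinger}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

With $\sigma=\E g$, Taylor's formula reads
\[
 \Ent_q(g)=\E\int_0^1(1-t)\,h_{\sigma+t(g-\sigma)}(g-\sigma,g-\sigma)\dd t.
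\]
Hence~\eqref{eq:resolvent} gives, for $0<q<2$,
\[
 \Ent_q(g)=b_q\int_0^\infty\Ent_0(g+s)\,s^{q-1}\dd s,\qquad
 \I_q(g)=b_q\int_0^\infty\I_0(g+s)\,s^{q-1}\dd s .
\]
Part (a) now follows from Propositions~\ref{prop:onofri} and~\ref{prop:circle}; the case $q=2$ is the Poincar\'e inequality applied entrywise. Part (b) is Theorem~\ref{thm:CD} with $N=d$ and $\rho=d-1$. The functions $(1+\varepsilon x_1)I$ with $\varepsilon\to0$ show that the constant is optimal.

It remains to treat $q<0$. Let $v=x_1^2-\frac1{d+1}$. The functions $x_1$ and $v$ are eigenfunctions of $-L$ with eigenvalues $d$ and $2(d+1)$. For $g=A+\varepsilon x_1X+\varepsilon^2vZ$, expand $\Ent_q(g)$ and $\I_q(g)=-\E\,D\Phi_q(g)[Lg]$. The terms of order at most three cancel or vanish by parity. The coefficient of $\varepsilon^4$ in $\I_q(g)-2d\Ent_q(g)$ is
\[
 \E v^2\,\Bigl((d+2)\|Z\|_A^2+(d+1)T_A(X,X,Z)\Bigr)+\frac d{12}\,\E x_1^4\;Q_A(X,X,X,X).
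\]
Its minimum over $Z$ is
\begin{equation}\label{eq:minimum}
 \frac d{12}\,\E x_1^4\;Q_A(X,X,X,X)-\frac{(d+1)^2}{4(d+2)}\,\E v^2\;\|c_A(X,X)\|_A^2 .
\end{equation}
Take $A=\diag(1,b)$, $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $E=\diag(1,0)$, so that $\|E\|_A=1$. By~\eqref{eq:divided}, as $b\downarrow0$,
\begin{gather*}
 Q_A(X,X,X,X)=12f[1,1,b,b]\sim12\,b^{q-2},\\
 \|c_A(X,X)\|_A^2\ge T_A(X,X,E)^2=4f[1,1,b]^2\sim\frac{4\,b^{2q-2}}{(q-1)^2}.
\end{gather*}
Since $q<0$, expression~\eqref{eq:minimum} is negative for small $b$. Thus~\eqref{eq:main} fails for small $\varepsilon$. \qed

\section{Application to matrix concentration}\label{sec:application}

The logarithm in~\eqref{eq:improved} improves the Gaussian tail bound of~\cite[Theorem~7]{GZ} and extends it to manifolds.

\begin{corollary}
Assume the hypotheses of Theorem~\ref{thm:CD} with $q=1$, so that $\gamma=\frac{4N-1}{4(N+2)^2}$. Let $F$ be a smooth Hermitian $n\times n$ matrix-valued function with $\E F=0$ and $\sum_i(\partial_iF)^2\preceq I$. For $0<t<\pi/(2\sqrt{\gamma\lambda})$,
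\[
 \mu\{\lambda_{\max}(F)\ge t\}\le n\bigl(\cos(\sqrt{\gamma\lambda}\,t)\bigr)^{1/\gamma}\le n\,e^{-\lambda t^2/2}.
\]
\end{corollary}

\begin{proof}
We use the following facts from the proof of~\cite[Theorem~7]{GZ}; their derivation does not involve the geometry of the sphere. For each $\sigma\in M_n^{++}$ of trace one, there are constant Hermitian matrices $A_\theta$, smooth in $\theta$, such that $G_\theta=e^{A_\theta+\theta F}$ has mean $\sigma$. The function $\psi_\sigma(\theta)=\tr\sigma(\log\sigma-A_\theta)$ satisfies $\psi_\sigma(0)=\psi_\sigma'(0)=0$, and
\[
 \Ent_1(G_\theta)=\theta\psi_\sigma'(\theta)-\psi_\sigma(\theta),\qquad
 \I_1(G_\theta)\le\theta^2,\qquad
 \log\E\tr e^{\theta F}\le\log n+\sup_\sigma\psi_\sigma(\theta).
\]
Put $a=\sqrt{\gamma/\lambda}$. Theorem~\ref{thm:CD} gives $(\psi_\sigma/\theta)'\le\log(1+a^2\theta^2)/(2\gamma\theta^2)$ for $\theta>0$. Integrating,
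\[
 \psi_\sigma(\theta)\le\frac1{2\gamma}\Bigl(2a\theta\arctan(a\theta)-\log(1+a^2\theta^2)\Bigr).
\]
Markov's inequality with $a\theta=\tan(\sqrt{\gamma\lambda}\,t)$ proves the first bound. The second follows from $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$.
\end{proof}

\end{document}
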